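\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Cyclic cohomology relative to an amenable subalgebra]
{Cyclic Cohomology Relative to an Amenable Subalgebra: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an amenable closed subalgebra of a Banach algebra $A$. Lykova
proved that, if $A$ has a bounded approximate identity, then the Banach cyclic
cohomology groups $\HC^n(A)$ are topologically isomorphic to the $B$-relative
groups $\HC^n_B(A)$. We give a short, self-contained proof, in which the
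inverse of the natural map is written down as a polynomial in a single
null-homotopic operator. The Connes--Tsygan exact sequence is not used, and
the hypothesis of an approximate identity in $A$ turns out to be unnecessary.
The same formulae give the corresponding theorem for Hochschild cohomology
with coefficients in a dual bimodule.
\end{abstract}

\keywords{Cyclic cohomology, relative cohomology, amenable Banach algebra}

\maketitle

\section{Introduction}

A calculation of the cyclic cohomology of an algebra $A$ often becomes easier
when one may suppose that the elements of some subalgebra $B$ pass freely from
each argument of a cochain to the next. L.~Kadison [Ka] developed the
resulting relative theory for abstract algebras, where the appropriate
condition on $B$ is separability. Z.~A.~Lykova introduced the Banach version
and proved [Ly; Theorem 4.1] that, if $A$ is a Banach algebra with a bounded
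approximate identity and $B$ is an amenable closed subalgebra, then
\[
\HC^n(A)=\HC^n_B(A)\qquad (n\ge 0)
\]
up to topological isomorphism. Our aim is to prove this directly on the cyclic
complex. The result (Theorem 5.1) holds for every Banach algebra $A$.

The argument in [Ly], which is the only earlier proof known to us, has two
stages. The first is the analogous theorem for Hochschild cohomology
[Ly; Theorem 1.6], whose unital case is attributed there to B.~E.~Johnson and
to Kadison. It rests on the normalization method of Johnson, R.~V.~Kadison and
Ringrose [JKR], together with a further induction for relative cochains. In
the second stage a relative Connes--Tsygan exact sequence is constructed,
following Helemskii [He], and is compared with the usual one by means of the
five lemma. Continuity of the inverse comes from the open mapping theorem. The
proof below needs none of these steps, and it gives the Hochschild and cyclic
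theorems together.

The idea is as follows. An $n$-cochain has $n+1$ gaps between its cyclically
ordered arguments. In Section 3 we average over $B$ in the $j$th gap, obtaining
an operator $E_j$, and put $L=\sum_{j=0}^n(\id-E_j)$. Roughly speaking, $L$
counts the gaps across which $B$ does not yet pass, and therefore
\[
P=(\id-L)(\id-\tfrac12L)\cdots(\id-\tfrac1{n+1}L)
\]
is a projection onto the relative $n$-cochains. In Section 4 we show that
$L=\delta h+h\delta$ for an operator $h$ which preserves cyclic cochains.
Thus $P$ does not change cohomology classes, and the theorem follows in
Section 5.

Two devices are borrowed from F.~Gourdeau and M.~C.~White. In [GW; Section 3]
they obtain a homotopy on cyclic cochains by applying a map
$A\to A\hat\otimes A$ to each argument in turn. In [GW; Section 5.1] they use
the polynomial displayed above to remove ``transitions'' from tensors over the
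Cuntz semigroup algebra. Related methods for other semigroup algebras appear in
[GJW] and [CGW], and Y.~Choi [Ch] has computed the cyclic cohomology of biflat
algebras without the Connes--Tsygan sequence. Averaging by a virtual diagonal
goes back to Johnson [Jo]. What we add is the observation that a virtual
diagonal for the unitization of $B$ yields a homotopy of the Gourdeau--White
type for which $\delta h+h\delta$ is exactly $L$. Everything needed from these
sources is proved below.

\section{Definitions and notation}

Let $A$ be a complex Banach algebra and $B$ a closed subalgebra. We write
$B_+=B\oplus\mathbb{C}e_+$ for $B$ with an identity adjoined, whether or not
$B$ already has one, and $\bar v$ for the component in $B$ of $v\in B_+$. The
element $e_+$ acts as the identity on $A$ and on every bimodule. The algebra
$B$ is \emph{amenable} if every bounded derivation from $B$ into the dual of a
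Banach $B$-bimodule is inner.

Fix a Banach $A$-bimodule $X$; for cyclic cohomology only $X=A$ is needed. Let
$C^n$, $n\ge0$, be the Banach space of bounded $(n+1)$-linear functionals
$f(a_0,\dots,a_n)$, where $a_0\in X$ and $a_1,\dots,a_n\in A$, and let
$C^{-1}=\{0\}$. The coboundary operator $\delta\colon C^n\to C^{n+1}$ is
$\delta=\sum_{i=0}^{n+1}(-1)^id_i$, where
\begin{align*}
(d_if)(a_0,\dots,a_{n+1})&=f(a_0,\dots,a_ia_{i+1},\dots,a_{n+1})
   \qquad(0\le i\le n),\\
(d_{n+1}f)(a_0,\dots,a_{n+1})&=f(a_{n+1}a_0,a_1,\dots,a_n).
\end{align*}

For $u,v\in B_+$ and $0\le j\le n$ we define operators $T_j(u,v)$ on $C^n$ by
\begin{align*}
(T_j(u,v)f)(a_0,\dots,a_n)&=f(a_0,\dots,a_ju,va_{j+1},\dots,a_n)
   \qquad(j<n),\\
(T_n(u,v)f)(a_0,\dots,a_n)&=f(va_0,a_1,\dots,a_{n-1},a_nu).
\end{align*}
When $n=0$ the last expression means $f(va_0u)$. Since left multiplications
commute with right multiplications, we have
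\begin{equation}\label{T}
\begin{aligned}
T_j(x,y)T_j(u,v)&=T_j(xu,vy),\\
T_k(x,y)T_j(u,v)&=T_j(u,v)T_k(x,y)\qquad(k\ne j).
\end{aligned}
\end{equation}

\begin{definition}
A cochain $f\in C^n$ is \emph{balanced at $j$} if $T_j(b,e_+)f=T_j(e_+,b)f$
for all $b\in B$, and hence for all $b\in B_+$. It is \emph{$B$-relative} if
it is balanced at each of $0,\dots,n$. The $B$-relative cochains form a
subcomplex $(C^n_B)$ of $(C^n)$. The cohomology groups of $(C^n)$ and
$(C_B^n)$ are denoted by $\HH^n(A,X^*)$ and $\HH^n_B(A,X^*)$.
\end{definition}

These are the Hochschild groups of [Ly], an $X^*$-valued cochain $\rho$ being
identified with the functional $\rho(a_1,\dots,a_n)(a_0)$.

\begin{definition}
Let $X=A$. A cochain $f\in C^n$ is \emph{cyclic} if $tf=f$, where
\[
(tf)(a_0,\dots,a_n)=(-1)^nf(a_1,\dots,a_n,a_0).
\]
The cyclic cochains form a subcomplex of $(C^n)$, with cohomology $\HC^n(A)$.
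The cyclic $B$-relative cochains form a smaller subcomplex, with cohomology
$\HC^n_B(A)$.
\end{definition}

All cohomology groups carry the quotient seminorm.

\section{Averaging over an amenable subalgebra}

From now on $B$ is amenable. This is used only in the following lemma, which
is Johnson's construction of a virtual diagonal [Jo], carried out for $B_+$.
If $m\in(B_+\hat\otimes B_+)^{**}$ and $\psi$ is a bounded bilinear functional
on $B_+\times B_+$, we use the customary notation $\int\psi(u,v)\,dm$ for
$m(\psi)$. No measure theory is involved.

\begin{lemma}\label{diagonal}
There exists $m\in(B_+\hat\otimes B_+)^{**}$ such that
\begin{equation}\label{m}
\int\psi(bu,v)\,dm=\int\psi(u,vb)\,dm,\qquad
\int\lambda(uv)\,dm=\lambda(e_+)
\end{equation}
for all bounded bilinear $\psi$, all $b\in B$ and all $\lambda\in(B_+)^*$.
\end{lemma}

\begin{proof}
Give $B_+\hat\otimes B_+$ the actions $b\cdot(u\otimes v)=bu\otimes v$ and
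$(u\otimes v)\cdot b=u\otimes vb$. Let $K$ be the kernel of the product map
$\pi\colon B_+\hat\otimes B_+\to B_+$, and let $w=e_+\otimes e_+$. The bounded
derivation $b\mapsto b\cdot w-w\cdot b$ takes its values in $K\subset K^{**}$.
By amenability it equals $b\mapsto b\cdot\omega-\omega\cdot b$ for some
$\omega\in K^{**}\subset(B_+\hat\otimes B_+)^{**}$. Put $m=w-\omega$. Then
$b\cdot m=m\cdot b$, which is the first identity. The second holds because
$\lambda\circ\pi$ vanishes on $K$, and so is annihilated by $\omega$.
\end{proof}

We fix such an $m$ and define bounded operators on $C^n$ by
\[
E_jf=\int T_j(u,v)f\,dm\quad(0\le j\le n),\qquad
L=\sum_{j=0}^n(\id-E_j).
\]
An integral of cochains is always understood pointwise: one evaluates at
$(a_0,\dots,a_n)$ and applies $m$ to the resulting bilinear functional of
$(u,v)$.

\begin{lemma}\label{E}
Let $f\in C^n$ and $0\le j\le n$. Then

{\rm (i)} $E_jf$ is balanced at $j$, and at every $k$ at which $f$ is
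balanced;

{\rm (ii)} if $f$ is balanced at $j$, then $E_jf=f$.
\end{lemma}

\begin{proof}
(i) By \eqref{T} and \eqref{m}, for $b\in B$,
\[
T_j(b,e_+)E_jf=\int T_j(bu,v)f\,dm=\int T_j(u,vb)f\,dm=T_j(e_+,b)E_jf.
\]
For $k\ne j$, \eqref{T} shows that $E_j$ commutes with $T_k(b,e_+)$ and
$T_k(e_+,b)$, so $E_j$ preserves the property of being balanced at $k$.

(ii) In this case $T_j(u,v)f=T_j(uv,e_+)f$, and the second identity in
\eqref{m} applies.
\end{proof}

\begin{proposition}\label{projection}
Let $N\ge1$ and $p(z)=\prod_{r=1}^{N}(1-z/r)$. Then, for $0\le n<N$, the
operator $p(L)$ maps $C^n$ into $C^n_B$ and is the identity on $C^n_B$.
\end{proposition}

\begin{proof}
By Lemma \ref{E}(ii), $L$ vanishes on $C^n_B$, so every factor $\id-L/r$ is
the identity there.

Suppose that $f\in C^n$ is balanced at all indices outside a set
$J\subset\{0,\dots,n\}$ with $r\ge1$ elements. By Lemma \ref{E}(ii),
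$Lf=\sum_{j\in J}(f-E_jf)$, that is,
\begin{equation}\label{step}
(\id-L/r)f=\frac1r\sum_{j\in J}E_jf.
\end{equation}
By Lemma \ref{E}(i), the term $E_jf$ is balanced at all indices outside
$J\setminus\{j\}$. Start with an arbitrary $f$ and $J=\{0,\dots,n\}$, and
apply in turn the factors with $r=n+1,n,\dots,1$, using \eqref{step} on each
term. The result is a linear combination of cochains balanced at every index.
It therefore lies in $C^n_B$, and is fixed by the remaining factors of $p(L)$.
\end{proof}

\section{The existence of a cyclic homotopy}

For $0\le j\le n$ we define a bounded operator $s_j\colon C^{n+1}\to C^n$ by
\[
(s_jf)(a_0,\dots,a_n)=\int f(a_0,\dots,a_ju,\bar v,a_{j+1},\dots,a_n)\,dm,
\]
where $\bar v$ is the last argument if $j=n$. The bar ensures that the
inserted argument belongs to $A$. Put $h=\sum_{j=0}^n(-1)^js_j$ on $C^{n+1}$,
and $h=0$ on $C^0$.

\begin{proposition}\label{homotopy}
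{\rm (i)} $\delta h+h\delta=L$ on $C^n$ for all $n\ge0$.

{\rm (ii)} If $X=A$, then $h$ maps cyclic cochains to cyclic cochains.
\end{proposition}

\begin{proof}
(i) Let $0\le j\le n$ and $0\le i\le n+1$. Unless $i=j$ or $i=j+1$, the
product formed by $d_i$ in $s_jd_if$ does not involve the inserted argument
$\bar v$, so it may equally well be formed before the insertion. Thus on $C^n$
\[
s_jd_i=d_is_{j-1}\quad(i<j),\qquad s_jd_i=d_{i-1}s_j\quad(i>j+1).
\]
(The case $i=n+1$, $j=0$ uses $a_n(a_0u)=(a_na_0)u$.) The right-hand sides run
exactly once through the operators $d_ks_l$, $0\le k\le n$, $0\le l\le n-1$:
the first family gives those with $k\le l$ and the second those with $k>l$.
Each occurs in $\delta h$ with the sign opposite to its sign in $h\delta$.
Hence
\[
\delta h+h\delta=\sum_{j=0}^n(s_jd_j-s_jd_{j+1}).
\]
For every $j$, including $j=n$, the definitions give
\[
(s_jd_j-s_jd_{j+1})f=\int\bigl[T_j(u\bar v,e_+)f-T_j(u,\bar v)f\bigr]\,dm.
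\]
The expression $T_j(uv,e_+)f-T_j(u,v)f$ is linear in $v$ and vanishes at
$v=e_+$, so the bars may be removed. By \eqref{m} the integral is then
$f-E_jf$, as required.

(ii) Let $f\in C^{n+1}$ be cyclic, so that moving its last argument to the
front multiplies its value by $(-1)^{n+1}$. For $j<n$ one such move gives
\begin{align*}
(ts_jf)(a_0,\dots,a_n)
&=(-1)^n\int f(a_1,\dots,a_{j+1}u,\bar v,\dots,a_0)\,dm\\
&=-(s_{j+1}f)(a_0,\dots,a_n),
\end{align*}
and for $j=n$ two moves give
\begin{align*}
(ts_nf)(a_0,\dots,a_n)
&=(-1)^n\int f(a_1,\dots,a_n,a_0u,\bar v)\,dm\\
&=(-1)^n(s_0f)(a_0,\dots,a_n).
\end{align*}
Thus $t$ permutes the summands $(-1)^js_jf$ of $hf$ cyclically, and $thf=hf$.
\end{proof}

\section{Relative Hochschild and cyclic cohomology}

\begin{theorem}\label{main}
Let $B$ be an amenable closed subalgebra of a Banach algebra $A$. For every
$n\ge0$ the inclusion of the relative cochains induces topological
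isomorphisms

{\rm (i)} $\HH^n_B(A,X^*)\to\HH^n(A,X^*)$, for each Banach $A$-bimodule $X$;

{\rm (ii)} $\HC^n_B(A)\to\HC^n(A)$.
\end{theorem}

\begin{proof}
Fix $n$, let $p$ be the polynomial of Proposition \ref{projection} with
$N=n+1$, and write $1-p(z)=zq(z)$. In all degrees define bounded operators
\[
P=p(L),\qquad H=h\,q(L).
\]
By Proposition \ref{homotopy}(i), $L\delta=\delta h\delta=\delta L$. Therefore
\[
P\delta=\delta P,\qquad \id-P=Lq(L)=\delta H+H\delta.
\]
By Proposition \ref{projection}, $P$ sends an $n$-cocycle $f$ to a relative
$n$-cocycle, and an $n$-coboundary $\delta g$ to the coboundary of the
relative cochain $Pg$. So $P$ induces a continuous map
$\HH^n(A,X^*)\to\HH^n_B(A,X^*)$. This is a two-sided inverse of the continuous
map in (i), because $Pf=f$ for every relative $f$, and $f-Pf=\delta Hf$ for
every cocycle $f$.

Now let $X=A$. Both $\delta$ and $h$ preserve cyclic cochains, and hence so do
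$L$, $P$ and $H$. The preceding paragraph therefore applies without change to
the cyclic complex, and proves (ii).
\end{proof}

Part (i) is [Ly; Theorem 1.6]. Part (ii) is [Ly; Theorem 4.1], without the
assumption that $A$ has a bounded approximate identity.

\begin{remark}
The theorem also holds relative to an amenable closed subalgebra $S$ of the
unitization $A_+$. Indeed $S+\mathbb{C}e_+=B_+$, where
$B=(S+\mathbb{C}e_+)\cap A$, and the $S$-relative cochains are the
$B$-relative ones. The proof of Lemma \ref{diagonal}, with the derivation
defined on $S$, gives \eqref{m} for $b\in S$, and so by linearity for
$b\in B_+$.
\end{remark}

\begin{remark}
Iteration of \eqref{step} shows that on $C^n$
\[
P=\frac1{(n+1)!}\sum_{\sigma}E_{\sigma(0)}E_{\sigma(1)}\cdots E_{\sigma(n)},
\]
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$. Suppose that $A$
is a $C^*$-algebra, $X=A$, and $B$ is a nuclear $C^*$-subalgebra. Give $B_+$
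its $C^*$-norm. Haagerup's theorem that a nuclear $C^*$-algebra has a virtual
diagonal of norm at most one [Ha; Theorem 3.1] allows us to take $\|m\|\le1$.
Then $\|E_j\|\le1$, and so $\|P\|\le1$ on $C^n$. In this case the isomorphism
$\HC^n_B(A)\to\HC^n(A)$ is isometric.
\end{remark}

\begin{thebibliography}{CGW}

\bibitem[Ch]{Ch} Y.~Choi, \emph{Splitting maps and norm bounds for the cyclic
cohomology of biflat Banach algebras}, arXiv:0910.5044.

\bibitem[CGW]{CGW} Y.~Choi, F.~Gourdeau and M.~C.~White, \emph{Simplicial
cohomology of band semigroup algebras}, arXiv:1004.2301.

\bibitem[GJW]{GJW} F.~Gourdeau, B.~E.~Johnson and M.~C.~White, \emph{The
cyclic and simplicial cohomology of $l^1(\mathbf N)$}, Trans. Amer. Math. Soc.
\textbf{357} (2005), 5097--5113.

\bibitem[GW]{GW} F.~Gourdeau and M.~C.~White, \emph{The cyclic and simplicial
cohomology of the Cuntz semigroup algebra}, arXiv:1007.4661.

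\bibitem[Ha]{Ha} U.~Haagerup, \emph{All nuclear $C^*$-algebras are amenable},
Invent. Math. \textbf{74} (1983), 305--319.

\bibitem[He]{He} A.~Ya.~Helemskii, \emph{Banach cyclic (co)homology and the
Connes--Tzygan exact sequence}, J. London Math. Soc. (2) \textbf{46} (1992),
449--462.

\bibitem[Jo]{Jo} B.~E.~Johnson, \emph{Approximate diagonals and cohomology of
certain annihilator Banach algebras}, Amer. J. Math. \textbf{94} (1972),
685--698.

\bibitem[JKR]{JKR} B.~E.~Johnson, R.~V.~Kadison and J.~R.~Ringrose,
\emph{Cohomology of operator algebras. III. Reduction to normal cohomology},
Bull. Soc. Math. France \textbf{100} (1972), 73--96.

\bibitem[Ka]{Ka} L.~Kadison, \emph{A relative cyclic cohomology theory useful
for computations}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{308} (1989),
569--573.

\bibitem[Ly]{Ly} Z.~A.~Lykova, \emph{Relative cohomology of Banach algebras},
J. Operator Theory \textbf{41} (1999), 23--53. Theorem numbers refer to
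arXiv:math/9512210.

\end{thebibliography}

\end{document}
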